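\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\res}{\upharpoonright}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}

\title[Reaping at weakly inaccessible cardinals]{On the reaping number at weakly inaccessible cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the inequality $\mathfrak{r}_\kappa<2^\kappa$ at a regular limit cardinal $\kappa$ does not require measurable cardinals.
If GCH holds and $\kappa$ is Mahlo, then one can add arbitrarily many reals, preserving all cofinalities, so that every new set of ordinals of size $\kappa$ contains an old set of size $\kappa$.
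In particular, $\mathfrak{r}_\kappa=\kappa^+<2^\kappa=\kappa^{++}$ at a weakly Mahlo cardinal is equiconsistent with a Mahlo cardinal.
For weakly inaccessible cardinals, this places the consistency strength asked for by Ben-Neria and Garti between one inaccessible cardinal and one Mahlo cardinal.
The model satisfies $\mathfrak{r}_\kappa<\mathfrak{u}_\kappa$, and a further collapse gives $\mathfrak{r}_{\nu^+}=\nu^{++}<2^{\aleph_0}$ for any prescribed regular $\nu<\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Cardinal characteristics at uncountable regular cardinals have been investigated systematically since the work of Cummings and Shelah \cite{CS}.
Some of them can be separated from $2^\kappa$ by adapting the forcing notions used at $\omega$.
The reaping number $\mathfrak{r}_\kappa$ and the ultrafilter number $\mathfrak{u}_\kappa\geq\mathfrak{r}_\kappa$ are much harder to make small, and the constructions in the literature begin with a measurable cardinal or more.

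At a supercompact cardinal one can force $\mathfrak{u}_\kappa<2^\kappa$, see \cite{GS} and \cite{BFFM}.
Raghavan and Shelah \cite{RS} obtained this inequality at a weakly inaccessible cardinal from a measurable cardinal, and Eshkol \cite{E} applied their method to $\aleph_n$ for $3\leq n<\omega$, from a huge cardinal.
That method needs a singular cardinal between $\kappa$ and $2^\kappa$.
Ben-Neria and Garti \cite{BG} studied the least possible gap, $\mathfrak{r}_\kappa<2^\kappa=\kappa^{++}$, at regular limit cardinals.
They forced it from $o(\kappa)=\kappa^{+3}$, with $\kappa$ weakly compact, and asked for the exact consistency strength of $\mathfrak{r}_\kappa<2^\kappa$ and of $\mathfrak{r}_\kappa<2^\kappa=\kappa^{++}$.

Our purpose is to obtain both statements at a regular limit cardinal from a hypothesis compatible with $V=L$.

\begin{theorem}
\label{thmmain}
Assume GCH. Let $\kappa$ be a Mahlo cardinal and let $\lambda$ be a cardinal with $\cf(\lambda)>\kappa^+$.
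There is a cofinality preserving generic extension $V[G]$ in which:
\begin{enumerate}
\item[$(\aleph)$] $2^{\aleph_0}=2^\kappa=\lambda$.
\item[$(\beth)$] Every set of ordinals of size $\kappa$ has a subset of size $\kappa$ which belongs to $V$.
\item[$(\gimel)$] $\mathfrak{r}_\kappa=\kappa^+$ and $\mathfrak{u}_\kappa=\lambda$.
\end{enumerate}
\end{theorem}

This determines the consistency strength of both statements at weakly Mahlo cardinals.
At weakly inaccessible cardinals it leaves the gap between an inaccessible cardinal and a Mahlo cardinal, which we have not closed.
Since $\kappa$ lies below the continuum in our model, the theorem does not bear on strongly inaccessible cardinals.
It does transfer to accessible cardinals.
For instance, $\mathfrak{r}_{\aleph_2}=\aleph_3$ is consistent with an arbitrarily large continuum, relative to a Mahlo cardinal.

The forcing is not of Prikry type and no elementary embeddings are used.
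Conditions with large supports on which only few changes are allowed appear in Baumgartner \cite{B}, Shelah \cite{S} and Fuchino--Shelah--Soukup \cite{FSS}.
From these works we take the idea of splitting an extension into a small part, which is enumerated, and a large part, which is absorbed.
Fusion sequences of length $\kappa$ go back to Kanamori \cite{K}, and our labels are related to the stabilization argument for decreasing sequences of clubs in \cite{CS}.
Property $(\beth)$ is the density of old sets, studied for Prikry extensions by Gitik \cite{G}.
The new ingredient is that the sets on which changes are restricted are chosen generically, at all regular cardinals below $\kappa$ at once, and that imposing a restriction itself counts as a change.

The paper is arranged in the following way.
Section \ref{secforcing} defines the forcing.
In Section \ref{seccof} we prove a covering property below $\kappa$, and in Section \ref{secold} we prove the density of old sets.
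The last section contains the applications and some questions.

Our notation is standard.
We say that $q$ \emph{extends} $p$ when $q$ is the stronger condition.
A family $\mathcal{R}\subseteq[\kappa]^\kappa$ is \emph{reaping} iff every subset of $\kappa$ almost contains, or is almost disjoint from, a member of $\mathcal{R}$, where ``almost'' means modulo a set of size less than $\kappa$.
The least size of such a family is $\mathfrak{r}_\kappa$, and $\mathfrak{u}_\kappa$ is the least size of a base of a uniform ultrafilter over $\kappa$.
Recall that $\kappa^+\leq\mathfrak{r}_\kappa\leq\mathfrak{u}_\kappa\leq2^\kappa$.

\section{Locks and labels}
\label{secforcing}

From now on we assume GCH and fix $\kappa$ and $\lambda$ as in Theorem \ref{thmmain}.
Let $\Theta$ be the set of infinite regular cardinals below $\kappa$.
The elements of $\lambda$ are called \emph{points}, and the elements of $\{0\}\cup\Theta$ are called \emph{levels}.

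We first explain the idea.
We add a function from $\lambda$ into $2$.
If old sets are to be dense, a single condition must be able to decide $\kappa$ many values.
In order to add reals, we let a condition \emph{lock} a countable set, so that any extension decides only finitely many further values on it.
If every countable subset of some set of size $\kappa$ were locked, density would fail on that set.
We therefore need locks of size $\aleph_1$ which limit the creation of countable locks, and so on through $\Theta$.
Counters record where new locks have been placed.
Locks of size $\kappa$ would again destroy density.
Their role is taken by ordinal labels, which must drop when a change is made.

\begin{definition}
The conditions. \newline
A condition $p\in\Q$ is a tuple $(\ell,f,\langle c_\rho,\ZZ_\rho:\rho\in\Theta\rangle)$ such that:
\begin{enumerate}
\item[$(\aleph)$] $\ell$ is a function from a set $\supp(p)\subseteq\lambda$ into $\kappa$, all of whose fibers have size less than $\kappa$. We call $\ell(x)$ the \emph{label} of $x$.
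\item[$(\beth)$] $f$ is a partial function from $\supp(p)$ into $2$.
\item[$(\gimel)$] The \emph{counter} $c_\rho:\lambda\to\rho$ vanishes outside $\supp(p)$.
\item[$(\daleth)$] $\ZZ_\rho$ is a family of subsets of $\{x:c_\rho(x)>0\}$, each of size $\rho$, called \emph{$\rho$-locks}. Every point belongs to at most $\rho$ many $\rho$-locks, and to fewer than $\kappa$ locks altogether.
\end{enumerate}
We let $I^p_\rho$ be the ideal generated by $\ZZ^p_\rho$ and $[\lambda]^{<\rho}$.
\end{definition}

Notice that $|\supp(p)|\leq\kappa$.

\begin{definition}
\label{deforder}
The order. \newline
Suppose that $\supp(p)\subseteq\supp(q)$, $f^p\subseteq f^q$ and $c^p_\rho\leq c^q_\rho$ for every $\rho\in\Theta$.
In passing from $p$ to $q$, a point $x$ is \emph{touched at level $0$} iff $x\in\dom(f^q)-\dom(f^p)$, and \emph{touched at level $\rho$} iff $c^p_\rho(x)<c^q_\rho(x)$.
We say that $q$ extends $p$ iff, in addition:
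\begin{enumerate}
\item[(E1)] For every $\rho\in\Theta$ we have $I^p_\rho\subseteq I^q_\rho$, and if $Z\in I^q_\rho$ then the set of points of $Z$ which are not touched at level $\rho$ belongs to $I^p_\rho$.
\item[(E2)] For every $\rho\in\Theta$, every $Z\in I^p_\rho$ is \emph{respected}: fewer than $\rho$ of its points are touched at levels below $\rho$.
\item[(E3)] For all but fewer than $\kappa$ points $x\in\supp(p)$ we have $\ell^q(x)\leq\ell^p(x)$, with strict inequality if $x$ is touched at any level.
\end{enumerate}
\end{definition}

The points touched in two consecutive steps are those touched in one of them, so this relation is transitive.
Every condition extends the empty condition.
It suffices to verify (E2) for the locks of $p$.
Conditions which differ only in the choice of generators for the same ideals extend each other.

\medskip
\noindent\textbf{Increments.}
Suppose that $q$ extends $p$, and let $T_\rho$ be the set of points touched at level $\rho$.
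By (E1), the ideal $I^q_\rho$ is generated by $I^p_\rho$ and the sets $Z\cap T_\rho$ for $Z\in\ZZ^q_\rho$.
The \emph{increment} $s$ from $p$ to $q$ consists of the new values of $f$, the raised values of the counters, and those sets $Z\cap T_\rho$ which have size $\rho$.
We write $q=p+s$, and in doing so we always take the locks of $q$ to be the locks of $p$ together with those of $s$.
The support and the labels of a sum will be specified separately.

An increment can be restricted to any set of pairs (point, level).
Its locks are intersected accordingly, and a piece of a $\rho$-lock is discarded if it has size less than $\rho$.
If $s'$ is a restriction of $s$ then $p+s'$, with the support and labels of $q$, extends $p$.
Cutting $s$ into finitely many parts and adding all of them gives back $q$, up to the choice of generators.
When we add several increments in succession, (E1) holds automatically, because new locks lie where the counters have been raised.

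\medskip
\noindent\textbf{Components.}
Join two points of $\supp(p)$ if they lie in a common lock.
Every point has fewer than $\kappa$ neighbors, so the \emph{components} of this graph have size less than $\kappa$.
We may therefore replace each label by the least label in its component, and the result is an extension of $p$.
We call this operation \emph{flattening} the labels.

\medskip
\noindent\textbf{Traces.}
For $Y\in[\lambda]^{<\kappa}$, the \emph{trace} of $p$ on $Y$ consists of $f^p\res Y$, together with $c^p_\rho\res Y$ and $I^p_\rho\cap\mathcal{P}(Y)$ for all $\rho\in\Theta$ with $\rho\leq|Y|$.
At most $|Y|$ locks of these levels meet $Y$.
Hence there are at most $2^{|Y|}$ traces on an infinite set $Y$, and finitely many on a finite one.

\begin{definition}
Light systems. \newline
A sequence of sets $\bar Y=\langle Y_\rho:\rho\in\Theta\rangle$ is \emph{light} iff $|Y_\rho|\leq\rho$ for every $\rho\in\Theta$ and $|\bigcup_{\sigma<\rho}Y_\sigma|<\rho$ for every $\rho\in\Theta\cup\{\kappa\}$.
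It is \emph{above $\tau$} iff $Y_\rho=\varnothing$ whenever $\rho\leq\tau$.
\end{definition}

If $\tau<\kappa$, then the coordinatewise union of at most $\tau$ light systems above $\tau$ is a light system above $\tau$.

Let $\bar Y$ be a light system of sets of points.
To \emph{lock $\bar Y$} in a condition $p$, add the missing points to the support with label $0$, raise $c_\rho$ at every point of $Y_\rho$, and add $Y_\rho$ as a $\rho$-lock if it has size $\rho$.
Fewer than $\rho$ points are touched at levels below $\rho$, and fewer than $\kappa$ points are touched altogether.
So the result is always an extension of $p$, however high we raise the counters, and $Y_\rho$ belongs to its ideal $I_\rho$.

\begin{lemma}
\label{lemcomp}
Let $\bar Y$ be light.
Suppose that $r=r'+u$, that $r$ and $r'$ have the same support and labels, and that $u$ involves only pairs $(x,\rho)$ with $\rho\in\Theta$ and $x\in Y_\rho$.
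If $q$ extends $r'$ and the passage from $r'$ to $q$ respects the locks of $u$, then $q$ is compatible with $r$.
\end{lemma}

\begin{proof}
Lock $\bar Y$ in $q$, raising the counters strictly above those of $r$, and call the result $q^*$.
Every $\rho$-lock of $u$ is contained in $Y_\rho$, so $I^r_\rho\subseteq I^{q^*}_\rho$.
A point is touched at a level $\rho\in\Theta$ between $r$ and $q^*$ iff it belongs to $Y_\rho$ or is touched at that level between $r'$ and $q$.
This gives the second half of (E1).
Clause (E2) holds because the passage from $r'$ to $q$ respects all the locks of $r$, and $\bar Y$ is light.
Clause (E3) holds because $|\bigcup_\rho Y_\rho|<\kappa$.
Thus $q^*$ extends both $q$ and $r$.
\end{proof}

For $A\subseteq\lambda$, let $\Q_A$ be the set of conditions whose support is contained in $A$.

\begin{lemma}
\label{lembasic}
Let $A\subseteq\lambda$.
\begin{enumerate}
\item[$(\aleph)$] $\Q$ is equivalent to $\Q_A\times\Q_{\lambda-A}$.
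\item[$(\beth)$] $\Q$ is $\kappa^{++}$-cc and has size $\lambda$.
\item[$(\gimel)$] If $|A|>\kappa$ then $\Q_A$ adds a Cohen real.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict the functions and the locks of a condition to $A$ and to $\lambda-A$.
Each clause of Definition \ref{deforder} holds iff it holds on both sides, and any pair of conditions on the two sides can be joined.
This proves $(\aleph)$.

A condition has at most $\kappa$ locks, so only $2^\kappa=\kappa^+$ conditions are supported in a given set of size $\kappa$.
Hence $|\Q|=\lambda^\kappa=\lambda$.
By the $\Delta$-system lemma, among $\kappa^{++}$ conditions there are two with the same restriction to the intersection of their supports.
They are compatible by $(\aleph)$.

Given $p\in\Q_A$, choose a countably infinite set $Z\subseteq A-\supp(p)$ and add it as an $\omega$-lock.
Any further extension assigns only finitely many values on $Z$, and it is always possible to assign finitely many more.
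So the generic function is forced to be Cohen on $Z$.
\end{proof}

\section{Covering below $\kappa$}
\label{seccof}

Fix $\nu\in\Theta$, and suppose that we try to find a common extension of a chain of $\nu$ conditions.
Locks of size greater than $\nu$ cause no difficulty.
A smaller lock may be violated by the accumulation of many legal steps, so we wish to touch it only finitely often.
The labels take care of all but fewer than $\kappa$ of these locks.
The remaining ones will be protected by larger locks, according to the following game.

\begin{definition}
The protection game. \newline
Let $\nu\leq\tau<\kappa$ be infinite cardinals and let $S$ be a set of size less than $\kappa$.
The game $\Game(S,\tau)$ has $\nu$ rounds. In round $\xi$:
\begin{enumerate}
\item[$(\aleph)$] The defender \emph{withdraws} at most $\tau$ elements of $S$, and plays a light system $\bar Y^\xi$ above $\tau$ of subsets of $S$.
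\item[$(\beth)$] The attacker \emph{hits} a set $X_\xi\subseteq S$ such that $|X_\xi\cap Y^\xi_\rho|<\rho$ for every $\rho\in\Theta$.
\end{enumerate}
The defender wins iff for every $a\in S$ there are only finitely many rounds in which $a$ is hit without having been withdrawn.
\end{definition}

\begin{lemma}
\label{lemgame}
The defender has a winning strategy in $\Game(S,\tau)$.
\end{lemma}

\begin{proof}
We argue by induction on $|S|$, for all $\tau$ simultaneously.
If $|S|\leq\tau$ the defender withdraws everything.
Otherwise she conducts auxiliary plays on smaller subsets of $S$, using the induction hypothesis.
These plays may begin at later rounds, and the attacker's moves are restricted to the relevant subsets.

Suppose that $|S|=\rho$ is regular.
In every round the defender includes the system whose only nonempty coordinate is $Y_\rho=S$.
Then $|X_\xi|<\rho$, and in round $\xi+1$ she starts a play of $\Game(X_\xi,\tau)$.
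At most $\nu$ auxiliary plays are ever started, so the union of her moves in all of them is legal.
From the round after its first hit, each element is protected by one of these plays.

Suppose that $|S|$ is singular, and let $\tau'=\max\{\tau,\cf(|S|)\}<|S|$.
Partition $S$ into $\cf(|S|)$ smaller sets $S_i$.
The defender conducts all the plays $\Game(S_i,\tau')$ and includes their light systems in her moves.
The union of these systems is light, since there are at most $\tau'$ of them and they are above $\tau'$.
Let $W_\xi$ be the set of elements withdrawn in these plays in round $\xi$, so $|W_\xi|\leq\tau'<|S|$.
Instead of withdrawing $W_\xi$, she starts a play of $\Game(W_\xi,\tau)$ in the same round, and follows its instructions.
An element is hit finitely often before it enters some $W_\xi$, and finitely often between that round and its actual withdrawal.
\end{proof}

In the next theorem we include a closed factor, which will be needed in the last section.

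\begin{theorem}
\label{thmcover}
Let $\nu\in\Theta$, let $\R$ be a $\nu^+$-closed forcing notion, and let $D_i$ be dense and open in $\Q\times\R$ for $i<\nu$.
Every condition has an extension $q$ such that each $D_i$ has a subset of size at most $\nu$ which is predense among the extensions of $q$.
Consequently, the range of every new function from $\nu$ into the ordinals is covered by an old set of size $\nu$.
\end{theorem}

\begin{proof}
We suppress the $\R$-coordinates.
In the construction below one keeps the whole $\R$-coordinate of each chosen condition and uses closure at limit stages.

Starting from the given condition $p_0$, we construct a chain $\langle p_\xi:\xi\leq\nu\rangle$ by adding increments.
An \emph{object} of $p_\xi$ is either a singleton contained in its support or one of its locks of size at most $\nu$.
Every point belongs to at most $\nu$ objects.
Stage $\xi<\nu$ consists of four steps.

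\begin{enumerate}
\item[$(a)$] Flatten the labels of $p_\xi$, so that every object has a single label.
Let $S$ be the set of objects which have label $0$ for the first time.
Then $|S|<\kappa$, and we start a play of $\Game(S,\nu)$ in which the defender follows a winning strategy.

\item[$(b)$] Collect the defender's next moves in all the plays started so far.
Let $M_\xi$ be the union of all the objects withdrawn up to now, so $|M_\xi|\leq\nu$.
Unite her light systems and replace each set of objects by its union.
This gives a light system of sets of points, above $\nu$.
Lock it, and call the resulting condition $p'_\xi$.

\item[$(c)$] A bookkeeping function provides a triple $(i,Y,t)$, where $i<\nu$, $Y\in[M_\xi]^{<\nu}$ and $t$ is a trace on $Y$.
Ask whether $p'_\xi$ has an extension in $D_i$ which has trace $t$ on $Y$ and touches no point of $M_\xi-Y$ at a level below $\nu$.
If not, let $p_{\xi+1}=p'_\xi$.
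If so, choose one such extension $r_\xi=p'_\xi+s_\xi$.
Let $h_\xi$ be obtained from $s_\xi$ by deleting its part on $M_\xi$ at levels $\leq\nu$.
Put $p_{\xi+1}=p'_\xi+h_\xi$.
It gets the support and labels of $r_\xi$, except that the exceptional points of (E3) between $p'_\xi$ and $r_\xi$ get label $0$.

\item[$(d)$] In each play, the attacker hits the objects which contain a point touched by $h_\xi$ at a level $\leq\nu$. If there is no $h_\xi$, he hits nothing.
\end{enumerate}

The move in $(d)$ is legal.
Indeed, for $\rho>\nu$ the increment $h_\xi$ touches at levels $\leq\nu$ fewer than $\rho$ points of the set locked at level $\rho$ in $(b)$, and each of them lies in at most $\nu$ objects.
Since $\nu^{<\nu}=\nu$, the bookkeeping can be arranged so that every triple available at some stage is treated at that stage or later.

Labels never increase along the construction, and a positive label drops when its point is touched.
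We claim that each object is touched at levels $\leq\nu$ at only finitely many stages.
As long as its label is positive, each such stage lowers that label at the next flattening.
Once its label is $0$ it takes part in a play, so it is hit only finitely often before it is withdrawn.
After it is withdrawn it is contained in $M_\xi$, and is never again touched at these levels.

At a limit stage $\delta\leq\nu$, take the unions of the supports, the functions $f$ and the families of locks, the suprema of the counters, and the eventual labels.
At levels $\rho>\nu$ the bounds on counters and locks, and clause (E2), are preserved because $\delta<\rho$.
At levels $\rho\leq\nu$ they are preserved by the claim.
Each fiber of the labels is covered by at most $\nu$ earlier fibers, and (E3) holds at every point whose eventual label is positive.
So $p_\delta$ is a condition extending all the earlier ones.

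Let $M=\bigcup_{\xi<\nu}M_\xi$, and let $q$ be obtained from $p_\nu$ by locking $M$ at level $\nu$.
Suppose that $q'\in D_i$ extends $q$.
We show that $q'$ is compatible with some $r_\xi\in D_i$.

Let $Y$ be the set of points of $M$ touched at levels below $\nu$ between $p_\nu$ and $q'$.
By (E2), $|Y|<\nu$.
Let $t$ be the trace of $q'$ on $Y$, and choose a stage $\xi$ at which $(i,Y,t)$ was treated.
No point of $M_\xi$ is touched at a level $\leq\nu$ between $p'_\xi$ and $p_\nu$.
Hence $q'$ itself shows that the answer in step $(c)$ was positive.

Write $r_\xi=p'_\xi+h_\xi+v+u$, where $v$ is the part of $s_\xi$ on $Y$ at levels $\leq|Y|$.
Let $r'=p'_\xi+h_\xi+v$, with the support and labels of $r_\xi$.
The condition $q'$ extends $p'_\xi+h_\xi$ with these labels, and has the same trace on $Y$ as $r'$.
So $q'$ contains the values, counters and locks of $v$, and makes no further change on $Y$ at levels $\leq|Y|$.
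It follows that $q'$ extends $r'$.

The remainder $u$ lies in the light system given by $Y_\rho=Y$ for $|Y|<\rho<\nu$ and $Y_\nu=M_\xi$.
Its only locks are $\nu$-locks contained in $M_\xi$.
These are respected between $r'$ and $q'$, because the only points of $M_\xi$ which can be touched below $\nu$ are in $Y$.
By Lemma \ref{lemcomp}, $q'$ is compatible with $r_\xi$.
\end{proof}

\section{Old sets at a Mahlo cardinal}
\label{secold}

We now wish to meet $\kappa$ many dense sets with a single condition.
Before entering the $\alpha$th dense set, for an inaccessible $\alpha$, we lock the first $\alpha$ points of the support.
The changes made to them at levels below $\alpha$ are then bounded, and can be stabilized by Fodor's lemma.
An $\alpha$-lock matters only modulo sets of size less than $\alpha$.
Hence, for a discrete set of $\alpha$'s, these locks can be moved onto disjoint pieces.

\begin{theorem}
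\label{thmdense}
Let $p\in\Q$, and let $D_\alpha\subseteq\Q$ be dense and open for $\alpha<\kappa$.
There are an extension $q$ of $p$, an unbounded set $B\subseteq\kappa$ and conditions $r_\alpha\in D_\alpha$ such that every extension of $q$ is compatible with $r_\alpha$ for every $\alpha\in B$.
\end{theorem}

\begin{proof}
\noindent\emph{The fusion.}
We construct a chain $\langle p_\xi:\xi\leq\kappa\rangle$ by adding increments, and an increasing continuous sequence of sets $\langle S_\xi:\xi\leq\kappa\rangle$, such that:
\begin{enumerate}
\item[$(a)$] The labels of $p_\xi$ are constant on components, and $S_\xi$ is a union of components of $p_\xi$.
\item[$(b)$] $|S_\xi|<\kappa$ for $\xi<\kappa$, and all the labels of $p_\xi$ outside $S_\xi$ are at least $\xi$.
\item[$(c)$] Between $p_\xi$ and $p_{\xi+1}$, clause (E3) holds without exceptions, no point of $S_{\xi+1}$ is touched, and no existing label in $S_{\xi+1}$ changes.
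\end{enumerate}
Let $p_0$ be $p$ with its labels flattened, and let $S_0=\varnothing$.

Suppose that $p_\alpha$ and $S_\alpha$ are given.
If $\alpha\in\Theta$ and $|S_\alpha|\leq\alpha$, we first lock $S_\alpha$ at level $\alpha$.
In either case we then extend to a condition $r_\alpha\in D_\alpha$, write $r_\alpha=p_\alpha+s_\alpha$, and flatten its labels.
Let $S_{\alpha+1}$ be a union of fewer than $\kappa$ components of $r_\alpha$ which contains $S_\alpha$, the exceptional points of (E3) between $p_\alpha$ and $r_\alpha$, and all the points whose label in $r_\alpha$ is at most $\alpha$.
Let $h_\alpha$ be the part of $s_\alpha$ outside $S_{\alpha+1}$, and put $p_{\alpha+1}=p_\alpha+h_\alpha$, with the support of $r_\alpha$.
Outside $S_{\alpha+1}$ we use the labels of $r_\alpha$.
Inside $S_{\alpha+1}$ old points keep their labels from $p_\alpha$ and new points get the label $\alpha$.

By $(a)$ and $(c)$, the label of a point or of a lock drops whenever it is touched.
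So each of them is touched at only finitely many stages.
We can therefore take unions and eventual values at limit stages.
The only remaining issue is the size of the fibers at stage $\kappa$.
By $(b)$, every point of the support enters some $S_{\xi+1}-S_\xi$, after which it keeps a label which is at least $\xi$.
Hence the fiber of $\xi$ is contained in $S_{\xi+1}$, and $p_\kappa$ is a condition.
We record two consequences of the construction:
\begin{enumerate}
\item[$(d)$] On $S_{\xi+1}$, the conditions $p_\kappa$ and $p_\xi$ have the same values of $f$, counters and locks.
\item[$(e)$] Every lock of $p_\kappa$ is contained in a single set $S_{\xi+1}-S_\xi$.
\end{enumerate}

\medskip
\noindent\emph{The root.}
Since $\kappa$ is Mahlo, there are stationarily many inaccessible $\alpha<\kappa$ such that $|S_\xi|<\alpha$ for all $\xi<\alpha$.
For such an $\alpha$ the set $S_\alpha$ was locked.
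So $s_\alpha$ touches fewer than $\alpha$ of its points at levels below $\alpha$, and these points lie in $S_\gamma$ for some $\gamma<\alpha$.
By Fodor's lemma one $\gamma$ works for stationarily many $\alpha$.
Put $Y=S_\gamma$.
There are fewer than $\kappa$ traces on $Y$, so we may also assume that these $r_\alpha$ all have the same trace on $Y$.
By $(d)$, the parts of the increments $s_\alpha$ on $Y$ at levels $\leq|Y|$ can then be represented by a single increment $v$.

Choose an unbounded set $B$ of these $\alpha$'s which contains none of its own limit points.
For $\alpha\in B$ let
$$
\alpha^-=\sup(\{\gamma\}\cup(B\cap\alpha))<\alpha,\qquad J_\alpha=S_{\alpha+1}-S_{\alpha^-+1},
$$
and let $k_\alpha$ be the part of $s_\alpha$ on $J_\alpha$.
The sets $J_\alpha$ are pairwise disjoint and disjoint from $Y$.
By $(d)$ we can form
$$
q=p_\kappa+v+\sum_{\alpha\in B}k_\alpha.
$$
We give all the points of $J_\alpha$ the label $\alpha^-$, and keep the labels of $p_\kappa$ elsewhere.
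This strictly lowers the labels on $J_\alpha$, which were at least $\alpha^-+1$.
Since $\alpha\mapsto\alpha^-$ is injective, $q$ is a condition.

\medskip
\noindent\emph{The verification.}
Fix $\alpha\in B$ and let $r'=p_\alpha+h_\alpha+v+k_\alpha$, with the support and labels of $r_\alpha$.
Then $r'$ extends $p_\alpha$, and
$$
q=r'+\sum_{\xi>\alpha}h_\xi+\sum_{\beta\in B-\{\alpha\}}k_\beta.
$$
We claim that $q$ extends $r'$.
Clause (E1) is automatic.
Clause (E3) holds outside $S_{\alpha+1}$, by $(c)$ and the choice of labels on the sets $J_\beta$.

For (E2), the locks of $v$ and $k_\alpha$ lie in $Y\cup J_\alpha$, which none of the displayed summands touches.
Let $Z$ be any other lock of $r'$, so $Z$ is a lock of $p_{\alpha+1}$.
It is touched by only finitely many $h_\xi$ with $\xi>\alpha$, and each of them respects it.
By $(e)$ it meets at most one $J_\beta$.
If it does, then by $(d)$ it is a lock of $p_\beta$, so it is respected by $s_\beta$ and hence by $k_\beta$.
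This proves the claim. In particular, $q$ extends $p$.

Finally, $r_\alpha=r'+u$, where $u$ is the rest of $s_\alpha$.
By the choice of $\gamma$, the increment $u$ lies in the light system
$$
Y_\rho=\begin{cases}\varnothing&\text{if }\rho\leq|Y|,\\ Y&\text{if }|Y|<\rho<\alpha,\\ S_{\alpha^-+1}&\text{if }\rho\geq\alpha.\end{cases}
$$
Here $|Y_\rho|<\rho$ for every $\rho$, so $u$ has no locks.
By Lemma \ref{lemcomp}, every extension of $r'$ is compatible with $r_\alpha$, and hence so is every extension of $q$.
\end{proof}

\begin{corollary}
\label{corold}
Let $\R\in V$ be $\kappa$-cc, possibly trivial, and let $G\times H\subseteq\Q\times\R$ be generic.
If $g\in V[G][H]$ is a function from $\kappa$ into the ordinals, then $g\res B'\in V[H]$ for some unbounded $B'\subseteq\kappa$.
\end{corollary}

\begin{proof}
Fix a name $\dot g$ and a condition $(p,a)$.
Let $D_\alpha$ be the set of $r\in\Q$ such that $(r,a')$ decides $\dot g(\alpha)$ for some extension $a'$ of $a$.
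Take $q$, $B$ and the $r_\alpha$ from Theorem \ref{thmdense}.
For $\alpha\in B$ choose $a_\alpha$ extending $a$ and an ordinal $\zeta_\alpha$ with $(r_\alpha,a_\alpha)\Vdash\dot g(\alpha)=\zeta_\alpha$.
Then $(q,a_\alpha)$ forces the same equation.

By the chain condition, some extension $a^*$ of $a$ forces that $B'=\{\alpha\in B:a_\alpha\in H\}$ is unbounded.
Otherwise $a$ would force a fixed bound on $B'$, contradicting the choice of $a_\alpha$ for large $\alpha\in B$.
Now $(q,a^*)$ forces that $\dot g\res B'=\langle\zeta_\alpha:\alpha\in B'\rangle\in V[H]$.
\end{proof}

\section{Configurations and consistency strength}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $G\subseteq\Q$ be generic.
Suppose that $\theta$ is regular in $V$ and has cofinality $\nu<\theta$ in $V[G]$, so $\nu$ is regular in $V$ as well.
Theorem \ref{thmcover} excludes $\nu<\kappa$, and the $\kappa^{++}$-cc excludes $\nu>\kappa$.
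If $\nu=\kappa$, take an increasing cofinal $g:\kappa\to\theta$.
By Corollary \ref{corold} a cofinal part of $g$ lies in $V$, which is impossible.
So all cofinalities are preserved.

Part $(\beth)$ follows by applying Corollary \ref{corold} to an injective enumeration of the given set.
In particular $[\kappa]^\kappa\cap V$ is a reaping family in $V[G]$, and hence $\mathfrak{r}_\kappa=\kappa^+$.

Counting nice names gives $2^\kappa\leq(\lambda^{\kappa^+})^V=\lambda$.
By the chain condition, any family of fewer than $\lambda$ reals is contained in $V[G\cap\Q_A]$ for some $A\in V$ with $|A|<\lambda$.
By Lemma \ref{lembasic} there is a Cohen real over this model, and it splits every infinite subset of $\omega$ in the family.
Hence $\mathfrak{r}_\omega=2^{\aleph_0}=2^\kappa=\lambda$.

Since $\kappa<2^{\aleph_0}$, a uniform ultrafilter over $\kappa$ is not countably complete.
So it projects onto a nonprincipal ultrafilter over $\omega$, and a base projects onto a base.
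Therefore $\mathfrak{u}_\kappa\geq\mathfrak{r}_\omega=\lambda$.
\end{proof}

\begin{corollary}
\label{corequi}
The following are equiconsistent over ZFC:
\begin{enumerate}
\item[$(\aleph)$] There is a Mahlo cardinal.
\item[$(\beth)$] There is a weakly Mahlo cardinal $\kappa$ with $\mathfrak{r}_\kappa<2^\kappa$.
\item[$(\gimel)$] There is a weakly Mahlo cardinal $\kappa$ with $\mathfrak{r}_\kappa=\kappa^+<\mathfrak{u}_\kappa=2^\kappa=\kappa^{++}$.
\end{enumerate}
\end{corollary}

\begin{proof}
A weakly Mahlo cardinal is Mahlo in $L$.
Conversely, apply Theorem \ref{thmmain} over $L$ with $\lambda=\kappa^{++}$.
Every new club subset of $\kappa$ contains an old unbounded set, and hence contains its closure, which is an old club.
Since cofinalities are preserved, $\kappa$ remains weakly Mahlo.
\end{proof}

The density of old sets also gives the strong polarized relation considered in \cite{BG}, with any number of colors below $\kappa$.

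\begin{corollary}
In the model of Theorem \ref{thmmain}, $\binom{2^\kappa}{\kappa}\rightarrow\binom{2^\kappa}{\kappa}_\chi$ for every $\chi<\kappa$.
\end{corollary}

\begin{proof}
Let $d:\lambda\times\kappa\to\chi$.
For each $i<\lambda$ choose $B_i\in[\kappa]^\kappa\cap V$ on which $d(i,\cdot)$ is constant.
There are only $\kappa^+$ possibilities for the set and the color, and $\cf(\lambda)>\kappa^+$.
So one possibility occurs $\lambda$ times.
\end{proof}

Next we use the additional factor in Corollary \ref{corold}, either to prescribe the value of $\mathfrak{r}_\kappa$ or to make $\kappa$ accessible.

\begin{theorem}
\label{thmconfig}
Assume GCH, let $\kappa$ be Mahlo and let $\cf(\lambda)>\kappa^+$.
\begin{enumerate}
\item[$(\aleph)$] If $\mu\leq\lambda$ and $\cf(\mu)>\kappa$, then in some cofinality preserving extension $\mathfrak{r}_\kappa=\mu$ and $2^{\aleph_0}=2^\kappa=\lambda$.
\item[$(\beth)$] If $\nu<\kappa$ is regular, then in some extension which preserves the cardinals outside the interval $(\nu,\kappa)$ we have $\kappa=\nu^+$, $\mathfrak{r}_{\nu^+}=\nu^{++}$ and $2^{\aleph_0}=2^{\nu^+}=\lambda$.
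\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we force with $\Q\times\R$ for a $\kappa$-cc forcing notion $\R\in V$.
By Corollary \ref{corold}, every function from $\kappa$ into a smaller ordinal is constant on an unbounded set from $V[H]$.
So $\kappa$ remains regular in $V[G][H]$, and $[\kappa]^\kappa\cap V[H]$ is a reaping family there.
In both cases, counting $\R$-names over $V[G]$ shows that $2^{\aleph_0}=2^\kappa=\lambda$ still holds.

For $(\aleph)$, let $\R$ add $\mu$ Cohen reals.
Then $\mathfrak{r}_\kappa\leq(2^\kappa)^{V[H]}=\mu$.
A family of fewer than $\mu$ unbounded subsets of $\kappa$ depends, over $V[G]$, on fewer than $\mu$ Cohen coordinates.
Any $\kappa$ of the remaining coordinates define a set which splits all its members.
Hence $\mathfrak{r}_\kappa=\mu$.

For $(\beth)$, let $\R$ be the L\'evy collapse ${\rm Col}(\nu,{<}\kappa)$ of $V$.
It is $\sigma^+$-closed for every regular $\sigma<\nu$, so Theorem \ref{thmcover} shows that the cardinals up to $\nu$ are preserved.
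The cardinals above $\kappa$ are preserved since $|\R|=\kappa$.
Thus $\kappa=\nu^+$ and $\mathfrak{r}_\kappa\leq(2^\kappa)^{V[H]}=\kappa^+$.
\end{proof}

Taking $\nu=\aleph_1$ we obtain $\mathfrak{r}_{\aleph_2}=\aleph_3$ with an arbitrarily large continuum.
The cardinal $\aleph_2$ is not covered by the method of \cite{RS} and \cite{E}.

Mahloness was used only to find the root in Theorem \ref{thmdense}.
At a singular closure point $\alpha$ we have no lock which makes the changes bounded below $\alpha$.
This leaves the following case of the question of Ben-Neria and Garti.

\begin{question}
Is $\mathfrak{r}_\kappa<2^\kappa$ at a weakly inaccessible cardinal consistent relative to a single inaccessible cardinal?
Can it hold at the first weakly inaccessible cardinal?
\end{question}

The same difficulty arises at successors of singular cardinals.

\begin{question}
Is $\mathfrak{r}_{\aleph_{\omega+1}}=\aleph_{\omega+2}<2^{\aleph_0}$ consistent?
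\end{question}

\end{document}
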